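\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rhp}[theorem]{RH Problem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Oh}{\mathcal O}
\newcommand{\dd}{\mathsf d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\psm}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}

\begin{document}

\begin{center}
{\Large\bfseries Uniform long-time asymptotics of the defocusing complex\\[3pt] short pulse equation for all compactly supported\\[3pt] perturbations of a finite-genus background}
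\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the defocusing complex short pulse equation for every Lipschitz datum of slope at most one that equals a finite-genus solution outside an interval. No spectral condition is imposed. The solution is global and unique. On the whole line it differs from a modulated finite-genus multi-soliton by $\Oh(t^{-1/3}(\log t)^{4/3})$, with a constant that depends only on the background spectrum and the length of the interval. The error is $\Oh(t^{-1/2}(\log t)^{3/2})$ away from the critical rays and $\Oh(t^{-1/2})$ at the light cone. We also compute the first correction in the presence of solitons and resonant endpoints, and we show that a perturbation of nonzero mass immediately develops a nonintegrable tail. In the proof of the uniform bound, positivity of the Weyl function takes the place of local parametrices.
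\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the defocusing complex short pulse (CSP) equation
\begin{equation}\label{csp}
q_{xt}+q-\tfrac12\big(|q|^2q_x\big)_x=0,\qquad q(x,0)=q_0(x),\qquad x\in\R,\ t\ge0 .
\end{equation}
It is a complex version of the model of Sch\"afer and Wayne \cite{SW}. Its dark solitons on a plane wave were found by Feng, Ling and Zhu \cite{FLZ}.

The nonlinear steepest descent method \cite{DZ} for Riemann--Hilbert (RH) problems was adapted to finite-gap backgrounds, with and without solitons, for the Toda lattice \cite{KaT,KrT} and the KdV equation \cite{MT}. Fan, Li, Yang and Zhang \cite{FLYZ} found Painlev\'e XXXIV transition regions for the defocusing NLS equation. Analogous results are known for the mKdV \cite{FLY,MF} and WKI \cite{LYZ} equations. These works treat a fixed datum, one region at a time.

The closest result is Theorem 1.2 of Liu, Zhang, Wang and Qiao \cite{LZWQ}, which describes perturbations of a finite-genus solution $q^{(AG)}$ of \eqref{csp}. It has five hypotheses: (A1) the critical speeds are distinct; (A2) the perturbation has compact support; (A3) there is a smooth global solution with $|q_x|<1$ and $q-q^{(AG)}\in W^{2,1}$ at all times; (A4) there are no eigenvalues; (A5) no band endpoint is resonant. In terms of the reciprocal coordinate $y$, it leaves out the limits $y/t\to0$ and $y/t\to+\infty$, and the zones between the Painlev\'e windows and the neighboring regions.

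We keep only (A2), cover the whole line, and obtain constants that are uniform in the data. Three points make this possible.
(i) The Jost functions are defined as simultaneous solutions of the Lax pair along characteristics, so no decay at positive times is needed.
(ii) Solitons on the background are convex combinations of finite-genus Baker--Akhiezer matrices. This gives bounds that survive when an eigenvalue approaches an endpoint.
(iii) Small holes are cut around the stationary points, and their effect is bounded by Harnack's inequality. The reflection coefficient may therefore be arbitrarily close to one in modulus and need not decay at infinity.

We use the $\bar\partial$ form of lens opening due to McLaughlin and Miller \cite{MM}. Describing phase shifts by outer functions goes back to Widom \cite{Wi}, and positivity of Weyl functions is the basis of Remling's theorem on reflectionless limits \cite{Re}.

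We now fix the notation. Let $E_0<\hat E_0<\dots<E_n<\hat E_n$, and let $E$ be the set of these points. The bands are $\Gamma_j=[E_j,\hat E_j]$. Put $\Gamma=\bigcup\Gamma_j$ and $\Sigma=\R\setminus\Gamma$, and suppose $0\in\Sigma$. Let $w^2=\prod_{p\in E}(\lambda-p)$, $w\sim\lambda^{n+1}$. The phase functions are
\[
f'=\frac{P_f}{w},\qquad g'=\frac{c_gP_g}{\lambda^2w},\qquad \int_{\Gamma_j}df=\int_{\Gamma_j}dg=0,\qquad \theta=yf+tg,
\]
where $P_f,P_g$ are monic of degree $n+1$. We normalize them by $f=f_1\lambda+\Oh(\lambda^2)$ and $g=\frac1{4\lambda}+g_1\lambda+\Oh(\lambda^2)$ at $0$. Set
\[
\Xi=-\frac{\Im g}{\Im f}\ \text{ in }\C^+,\qquad \xi_p=\Xi(p)\ \ (p\in E),\qquad d_\xi=\min\Big\{1,\min_p|\xi-\xi_p|\Big\}.
\]
By Lemma \ref{Xi}, $\Xi$ extends to $\R\setminus\{0\}$, and for $\xi>0$ the equation $\Xi=\xi$ has exactly two real roots $\lambda_-<0<\lambda_+$. The $\xi_p$ are the critical speeds of \cite{LZWQ}.

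A \emph{solution} of \eqref{csp} will mean a locally Lipschitz distributional solution which has $|q_x|\le1$ and is bounded on each strip $\R\times[0,T]$.

\begin{assumption}\label{ass}
The datum $q_0$ is Lipschitz, $|q_0'|\le1$ a.e., and $q_0(x)=q^{(AG)}(x,0)$ for $|x|\ge L$.
\end{assumption}

For suitable constants $\xi_{\min}<\min\xi_p$ and $\xi_{\max}>\max\xi_p$ we use the following regions and rates.
\begin{itemize}[leftmargin=1.5em]
\item Central region I, $\xi_{\min}\le\xi\le\xi_{\max}$:\quad $\mathcal E(\xi,t)=\min\{t^{-1/3}(\log t)^{4/3},\ d_\xi^{-1/4}t^{-1/2}(\log t)^{3/2}\}$.
\item Light-cone region II, $0<\xi<\xi_{\min}$:\quad $\mathcal E(\xi,t)=t^{-1/2}(1+\sqrt\xi\,\log t)^{3/2}$.
\item Far-field region III, $\xi>\xi_{\max}$:\quad $\mathcal E(\xi,t)=t^{-1/2}\xi^{-3/4}$.
\end{itemize}

\begin{theorem}\label{T1}
Under Assumption \ref{ass}, problem \eqref{csp} has exactly one global solution $q$. If $q_0$ is smooth and $|q_0'|<1$, then $q$ is smooth and $|q_x|<1$. For fixed $t>0$ and $x\to+\infty$,
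\begin{equation}\label{tail}
q-q^{(AG)}=-\mathsf m\,e^{-if''(0)t/(4f_1)}\sqrt{\frac tx}\,J_1\big(2\sqrt{xt}\big)+\Oh(x^{-1}),\qquad \mathsf m=\int_\R\big(q_0-q^{(AG)}(\cdot,0)\big)dx,
\end{equation}
where $J_1$ is the Bessel function.
\end{theorem}

The tail has size $x^{-3/4}$. Thus the solution violates (A3) whenever $\mathsf m\ne0$. Li and Miller \cite{LM} found a similar loss of integrability for causal solutions of the Maxwell--Bloch system.

For $\xi>0$ let $q_\xi$ be the smooth exact solution of the CSP equation given by \eqref{data}--\eqref{model}. It is a finite-genus solution with shifted phases, carrying one dark soliton for each eigenvalue. The main result is the following.

\begin{theorem}\label{T2}
There are $C$ and $t_0$, depending only on $\Gamma$ and $L$, such that the following holds under Assumption \ref{ass}. There is a curve $x_*(t)$ with $|x_*(t)-g_1t|\le C$ such that $q=q^{(AG)}$ for $x\le x_*(t)$. For $t\ge t_0$ and all $x\ge x_*(t)$,
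\[
|q(x,t)-q_\xi(x,t)|\le C\,\mathcal E(\xi,t),\qquad \xi=\max\Big\{\frac1t,\ \frac{x/t-g_1}{f_1}\Big\}.
\]
\end{theorem}

We do not claim that the powers of $\log t$ are optimal. For a fixed datum we also find the first correction. Write the two solutions parametrically as $q(X(y,t),t)=U(y,t)$ and $q_\xi(X_\xi(y,t),t)=U_\xi(y,t)$, and put
\[
F_\xi=\begin{pmatrix}-i(X-X_\xi)&U-U_\xi\\ \overline{U-U_\xi}&i(X-X_\xi)\end{pmatrix}.
\]

\begin{theorem}\label{T3}
Fix $q_0$ satisfying Assumption \ref{ass}, and let $P$ be the matrix defining $q_\xi$ in \eqref{model}. As $t\to\infty$:
\begin{itemize}[leftmargin=1.5em]
\item For $\xi=y/t$ in a compact subset of $(0,\infty)\setminus\{\xi_p\}$, with $A_\pm$ from \eqref{Apm},
\[
F_\xi=-\sum_{\lambda_\pm\in\Sigma}\frac{P(\lambda_\pm)A_\pm P(\lambda_\pm)^{-1}}{\lambda_\pm^2\,|2\theta''(\lambda_\pm)|^{1/2}}+\Oh(t^{-1}\log t).
\]
If the sum is empty, then $F_\xi=\Oh(e^{-ct})$.
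\item For a critical speed $\xi$ and $|y/t-\xi|\le Ct^{-2/3}$, with $\mu_p$ from Lemma \ref{Xi} and $A_p$ from \eqref{Ap},
\[
F_\xi=-\sum_{p:\ \xi_p=\xi}\frac1{p^2}\Big(\frac4{t|\mu_p|}\Big)^{1/3}\Res_{\lambda=p}\frac{PA_pP^{-1}}{f-f(p)}+\Oh(t^{-1/2}).
\]
The matrix $A_p$ is built from the Hastings--McLeod solution of Painlev\'e II if $p$ is nonresonant, and from an Ablowitz--Segur solution if $p$ is resonant.
\end{itemize}
\end{theorem}

Section \ref{s2} constructs the multi-solitons, Section \ref{s3} the global solution, and Section \ref{s4} the scattering data. Sections \ref{s5}--\ref{s7} treat regions I--III, and Section \ref{s8} completes the proofs. Two classical model problems are recalled in Appendix \ref{app}. Except in the proofs of \eqref{tail} and Theorem \ref{T3}, the constants $C,c>0$ in the asymptotic estimates do not depend on $q_0$.

\section{The Lax pair and the Baker--Akhiezer function}\label{s2}

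Along the characteristics of \eqref{csp} the equation becomes
\begin{equation}\label{cd}
U_{yt}=-X_yU,\qquad X_t=-\tfrac12|U|^2,\qquad q(X,t)=U .
\end{equation}
This is the compatibility condition of
\begin{equation}\label{lax}
\Psi_y=\lambda(Q_y-iX_y\sigma_3)\Psi,\qquad \Psi_t=-\Big(\frac i{4\lambda}\sigma_3+\frac i2Q\sigma_3\Big)\Psi,\qquad Q=\psm{0&U\\\bar U&0}.
\end{equation}
Put $[z]=|z_1|^2-|z_2|^2$. If $X_y\ge|U_y|$ and $\lambda\in\C^+$, vector solutions satisfy
\begin{equation}\label{mono}
\partial_y[\Psi]=2\Im\lambda\ \Psi^\dagger\psm{X_y&iU_y\\-i\bar U_y&X_y}\Psi\ge0,\qquad \partial_t[\Psi]=-\frac{\Im\lambda}{2|\lambda|^2}|\Psi|^2\le0 .
\end{equation}

We write $h^*(\lambda)=\overline{h(\bar\lambda)}$ for scalars and $M^*(\lambda)=\sigma_1\overline{M(\bar\lambda)}\sigma_1$ for matrices. The columns of $M$ are $M_1,M_2$, and $|M|$ is the Hilbert--Schmidt norm. Values on a band are taken from $\C^+$ unless marked otherwise. Finally,
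\[
\nn[M]=M_{11}M_{22}+M_{12}M_{21},\qquad \dd(\lambda)=\min\{1,\dist(\lambda,E)\}.
\]

\subsection{The phase functions}

We recall from \cite[Sections 3, 4 and Lemma 7.2]{LZWQ} that $f=f^*$ and $g=g^*$, that $P_f$ has one zero inside each band, and that $c_g<0$ and $f'>0>g'$ on $\Sigma\setminus\{0\}$. The sums $f_++f_-=C^f_j$ and $g_++g_-=C_j^g$ are real constants on $\Gamma_j$. Also $\Im f>0>\Im g$ in $\C^+$ and on the open bands. By definition,
\begin{equation}\label{Imth}
\Im\theta=t\,\Im f\cdot(y/t-\Xi).
\end{equation}

\begin{lemma}\label{Xi}
The function $\Xi$ is locally Lipschitz on $\overline{\C^+}\setminus\{0\}$, and $|\lambda|^2\Xi$ is smooth and positive at $0$ and, in the variable $1/\lambda$, at $\infty$. On each real half-line $\Xi$ decreases with $|\lambda|$, with nonzero one-sided derivatives. Near $p\in E$ we have $\Xi=\xi_p+\mu_pk^2+\Oh(k^4)$ on $\Sigma$, where $k=f-f(p)$ and $\mu_p\neq0$.
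\end{lemma}

\begin{proof}
Regularity on the open bands is clear. Near $\Sigma\cup\{\infty\}$, divide $\Im f$ and $\Im g$ by $\Im\lambda$. Near $p$ we have $g-g(p)=-\xi_pk-\frac13\mu_pk^3+\cdots$, an odd real series. Hence $\Xi=\xi_p+\frac13\mu_p(k^2+|k|^2+\bar k^2)+\cdots$ is a series in the Lipschitz functions $k^2,|k|^2,\bar k^2$ of $\lambda$.

For monotonicity we count zeros as in \cite[Lemma 4.2]{LZWQ}. For $\xi>0$ the polynomial $T=\lambda^2w(\xi f'+g')$ has degree $n+3$. On $\overline\Sigma$ it equals $\lambda^2P_f(\xi-\Xi)$. The function $\Im(\xi f+g)$ vanishes at both ends of each band. By Rolle's theorem, $m$ zeros of $\Xi-\xi$ in an open band force $m+1$ zeros of $T$ there. So $\Xi-\xi$ has at most two real zeros, counted with multiplicity. It has at least one on each half-line, so both are simple.
\end{proof}

Let $\Omega=\C\setminus\overline\Sigma$, with harmonic measure $\omega(\lambda,ds)$. For $\kappa$ in an open band, let $B_\kappa$ be holomorphic in $\overline\C\setminus\Gamma$ with $B_\kappa B_\kappa^*=1$ and $B_\kappa(0)=1$, such that $-\log|B_\kappa|$ is in $\C^+$ the Green function of $\Omega$ with pole $\kappa$. The Green function is even, so $B_{\kappa+}B_{\kappa-}=e^{i\delta^\kappa_j}$ is constant on $\Gamma_j$. Comparison with the complement of a segment gives
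\begin{equation}\label{Bl}
c\min\{1,|\lambda-\kappa|/\dd(\kappa)\}\le|B_\kappa(\lambda)|\le1\ \text{ in }\C^+,\qquad |B_\kappa'(\kappa)|\asymp1/\dd(\kappa).
\end{equation}
For a finite set $\mathcal I$ put $B_{\mathcal I}=\prod_{\mathcal I}B_\kappa$ and $\delta^{\mathcal I}=\sum_{\mathcal I}\delta^\kappa$.

\subsection{Solitons on a finite-genus background}

\begin{rhp}\label{RP}
Let $\beta\in\R^{n+1}$, let $\K$ be a finite subset of the open bands, and let $\gamma_\kappa e^{i\beta_j}<0$ for $\kappa\in\K\cap\Gamma_j$. Find $P=P^*$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{Analyticity:} $P$ is holomorphic in $\overline\C\setminus\Gamma$, and $P=\Oh(\dd^{-1/4})$ at $E$.
\item \textbf{Jump condition:} $P_-=P_+J_\beta$, where $J_\beta=\psm{0&ie^{i\beta_j}\\ ie^{-i\beta_j}&0}$ on $\Gamma_j$.
\item \textbf{Residue condition:} from $\C^+$, the only singularities on the open bands are simple poles of $P_1$ at $\kappa\in\K$, and $\Res_\kappa P_1=\gamma_\kappa P_2(\kappa)$.
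\item \textbf{Normalization:} $P(0)=I$.
\end{enumerate}
\end{rhp}

For $\K=\emptyset$ the solution, denoted $P_\beta$, is the theta-function matrix of \cite{KS} and \cite[Section 3.1]{LZWQ}, renormalized at $0$ and conjugated by $e^{i\beta_0\sigma_3/2}$. It is smooth and periodic in $\beta$, and $|P_\beta|\le C\dd^{-1/4}$.

For any $M=M^*$, conditions (2) and (3) give
\begin{equation}\label{real}
\begin{gathered}
\sigma_1\overline{M_1}=ie^{i\beta_j}M_1,\qquad \sigma_1\overline{M_2}=ie^{-i\beta_j}M_2,\qquad \Re\nn[M]=0\quad\text{on }\Gamma_j,\\
\Res_\kappa\nn[M]=-2i\gamma_\kappa e^{i\beta_j}|M_{22}(\kappa)|^2 .
\end{gathered}
\end{equation}
Where $M$ is continuous across $\Sigma$, we have $\nn[M]=\frac12|M|^2$ on $\Sigma$.

\begin{lemma}\label{convex}
RH Problem \ref{RP} has a unique solution, and $\det P=1$. The solution is a convex combination of the matrices $P_{\beta-\delta^{\mathcal I}}B_{\mathcal I}^{-\sigma_3}$, $\mathcal I\subset\K$. In particular $|B_\K P|\le C\dd^{-1/4}$ in $\C^+$.
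\end{lemma}

\begin{proof}
Let $Z=Z^*$ satisfy (1)--(3) with $Z(0)=0$. By \eqref{real} and the minimum principle, $\Re\nn[Z]\ge0$ in $\C^+$. Since $\nn[Z]$ has a double zero at $0$, it vanishes identically. Hence $Z=0$ on $\Sigma$, and so everywhere. This proves uniqueness. Liouville's theorem gives $\det P=1$.

For existence, fix $\kappa\in\K\cap\Gamma_j$ and use induction. Let $P^0$ and $\tilde P$ solve the problem for $\K\setminus\{\kappa\}$ with data $(\beta,\gamma_{\kappa'})$ and $(\beta-\delta^\kappa,\gamma_{\kappa'}B_\kappa(\kappa')^2)$, respectively. Put $P^1=\tilde PB_\kappa^{-\sigma_3}$. For $0<\vartheta<1$ the matrix
\begin{equation}\label{cc}
P=(1-\vartheta)P^0+\vartheta P^1
\end{equation}
satisfies all the conditions except possibly the one at $\kappa$. Its determinant has the form $c_1+c_2/(\lambda-\kappa)$. As $P'(0)$ is traceless, $c_2=0$. Therefore $\Res_\kappa P^1_1=\gamma^0P^0_2(\kappa)$ with $\gamma^0\ne0$, and $\gamma^0e^{i\beta_j}$ is real by \eqref{real}.

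If this number were positive, then $Z=P^1-P^0\not\equiv0$ would satisfy (3) at $\kappa$ with the admissible constant $-\gamma^0$, which contradicts the first paragraph. So it is negative. We now choose $\vartheta/(1-\vartheta)=\gamma_\kappa/\gamma^0$.
\end{proof}

The next lemma removes distant solitons.

\begin{lemma}\label{drop}
Suppose that $|\K|\le C$ and $|\kappa-\kappa'|\ge c\,\dd(\kappa)^{5/2}$ for $\kappa'\ne\kappa$. Split $\K=\K_{in}\cup\K_0\cup\K_{out}$, and let $\eta,\tau$ be small. Whenever $\Im f(\kappa)\ge\eta$, assume $|\gamma_\kappa|\ge1/\tau$ for $\kappa\in\K_{in}$ and $|\gamma_\kappa|\le\tau$ for $\kappa\in\K_{out}$. Put $B=B_{\K_{in}}$, and let $\tilde P$ solve RH Problem \ref{RP} with data $\K_0$, $\tilde\beta=\beta-\delta^{\K_{in}}$, $\gamma_\kappa B(\kappa)^2$. Then
\[
\big|(PB^{\sigma_3})'(0)-\tilde P'(0)\big|\le C(\eta+\tau\eta^{-C}).
\]
\end{lemma}

\begin{proof}
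Remove the points one at a time by \eqref{cc}, replacing $P$ by $P^1$ for $\kappa\in\K_{in}$ and by $P^0$ for $\kappa\in\K_{out}$. By \eqref{Bl}, the hypotheses persist with $\tau\eta^{-C}$ in place of $\tau$.

If $\Im f(\kappa)\ge\eta$, then \eqref{Bl} and Lemma \ref{convex} give $|\gamma^0|^{\pm1}\le\eta^{-C}$, so the discarded weight is at most $\tau\eta^{-C}$. Otherwise $\dd(\kappa)\le C\eta^2$. Enclose $\kappa$ by a circle of radius $\asymp\eta^2$ about the nearest endpoint, chosen so that $|B_\K|\ge c$ on its upper half. The rational matrix $P^1(P^0)^{-1}$ has its only pole at $\kappa$ and is $\Oh(1/\eta)$ on this circle. Its derivative at $0$ is therefore $\Oh(\eta)$.
\end{proof}

Now let $\beta=\beta^0-yC^f-tC^g$, and let $\gamma_\kappa$ be a constant multiple of $e^{2i\theta(\kappa)}$. Then the jump and residue relations of $Pe^{-i\theta\sigma_3}$ do not depend on $(y,t)$. By Liouville's theorem it solves \eqref{lax} with
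\begin{equation}\label{rec}
U=P'_{12}(0),\qquad X=f_1y+g_1t+iP'_{11}(0),\qquad Q_y-iX_y\sigma_3=-iP(\infty)\sigma_3P(\infty)^{-1}.
\end{equation}
The diagonal part of the $t$-equation at order $\lambda$ gives $X_t=-\frac12|U|^2$, and the last formula gives $X_y=\sqrt{1+|U_y|^2}$. So \eqref{rec} defines a smooth solution of the CSP equation with $|q_x|<1$.

The background $q^{(AG)}$ is the case $\K=\emptyset$, $\beta^0=\phi$. For it we write $\alpha=\phi-yC^f-tC^g$ and $\Phi=P_\alpha e^{-i\theta\sigma_3}$. The columns of $P_\alpha$ have norm at least $c\,\dd^{1/4}$, so integrating \eqref{mono} from $y=\mp\infty$ gives
\begin{equation}\label{low}
[P_{\alpha,1}],\ -[P_{\alpha,2}]\ \ge\ c\,\dd^{1/2}\,\Im\lambda/\Im f\qquad\text{in }\C^+ .
\end{equation}

\section{Global solutions of the CSP equation}\label{s3}

Label the characteristics by $X(y,0)=X^{(AG)}(y,0)$, and set $U(y,0)=q_0(X(y,0))$. Choose $\ell=\ell(\Gamma,L)\ge1$ so that the perturbation is supported in $|y|\le\ell$. Put $x_*(t)=X^{(AG)}(-\ell,t)=g_1t+\Oh(1)$.

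\emph{Existence.} Take the background for $y\le-\ell$. On an interval $[-\ell,y_1]$ we solve
\[
(U_y)_t=-X_yU,\qquad (X_y)_t=-\Re(\bar UU_y),\qquad U=U^{(AG)}(-\ell,t)+\int_{-\ell}^yU_y,\qquad X=x_*(t)+\int_{-\ell}^yX_y .
\]
This is an ordinary differential equation for $(X_y,U_y)$ in $L^\infty$, and it implies \eqref{cd}. The quantity $X_y^2-|U_y|^2\ge0$ is conserved. Hence $|\partial_t\log X_y|\le|U|$ and $X_y\ge|U_y|$. Since $X_t\le0$,
\[
|U(y,t)|\le C+X(y,t)-x_*(t)\le C+X(y,0)-x_*(t).
\]
So the solution is global, and $X_y$ is locally bounded above and away from zero. Moreover $X_y\ge1$ for $|y|\ge\ell$. Thus $X(\cdot,t)$ is a locally bi-Lipschitz map of $\R$ onto $\R$, and $q(X,t)=U$ solves \eqref{csp}. The same argument in spaces of smooth functions proves the smoothness statement, because the equations for higher $y$-derivatives are linear. Boundedness on strips is shown in Section \ref{s7}.

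\emph{Uniqueness.} The characteristics of any solution are complete and yield \eqref{cd} with $X_y\ge|U_y|$. Fix $\lambda\in\C^+$. Take solutions of \eqref{lax} with $[\Psi(-k,k)]\ge0$ and $|\Psi(0,0)|=1$, and let $k\to\infty$ along a subsequence. By \eqref{mono} the limit has $[\Psi]\ge0$ everywhere.

For $t=0$ and $y\le-\ell$, \eqref{low} forces $\Psi$ to be a multiple of $\Phi_1$. Hence $\Psi(y,0)$ is determined by $q_0$ up to a factor. By \eqref{mono} again, $\Psi(y,\cdot)\in L^2(0,\infty)$. So $q_0$ determines the Weyl function of the $t$-equation, which is a self-adjoint Dirac system with spectral parameter $1/(4\lambda)$. A locally square-integrable potential of such a system is determined by its Weyl function \cite{CG}, \cite[Theorem 2.3]{Sa}. Thus $U(y,\cdot)$ is unique for each $y$, and then so is $X$.

\section{The Jost functions}\label{s4}

Let $\Psi^L$ and $\Psi^R$ solve both equations \eqref{lax}, with $\Psi^L=\Phi$ for $y\le-\ell$ and $\Psi^R=\Phi$ for $t=0$, $y\ge\ell$. If $Y$ is the transfer matrix from $-\ell$ to $\ell$ at $t=0$, then
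\begin{equation}\label{S}
\Psi^R=\Psi^LS,\qquad S=\begin{pmatrix}a^*&b\\b^*&a\end{pmatrix}=\Phi(-\ell,0)^{-1}Y^{-1}\Phi(\ell,0).
\end{equation}
From now on $\K$ is the set of eigenvalues, that is, of zeros of $a$ in the open bands.

\begin{lemma}\label{scat}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|S|\le C\dd^{-1/2}e^{C|\lambda|}$. At the origin $S=I+\Oh(\lambda^2)$ and $b=2i\mathsf m\lambda^2+\Oh(\lambda^3)$. On $\Sigma$ we have $|a|^2=1+|b|^2$, and on $\Gamma_j$ the functions $a$ and $e^{-i\phi_j}b$ are real.
\item In $\C^+$, $|a|\ge c\min\{1,\Im\lambda\}e^{-2\ell\Im f}$, and the minimum can be omitted for large $|\lambda|$. Moreover $|a'(\kappa)|\ge c$, $|\K|\le C$, and $|\kappa-\kappa'|\ge c\,\dd(\kappa)^{5/2}$ for distinct eigenvalues.
\item In $\C^+$, $\ 1\le\exp\int_\Sigma\log|a|\,d\omega\le|ae^{-2i\ell f}/B_\K|\le C\dd^{-1/2}e^{C|\lambda|}$.
\end{enumerate}
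\end{lemma}

\begin{proof}
(i) We have $|Y|\le Ce^{C|\lambda|}$ and $Y=I+\lambda A(\ell)+\lambda^2\int dA\,A+\cdots$, where $A(y)=(Q-iX\sigma_3)|_{-\ell}^y$. The first-order term is that of the background. The $(1,2)$ entry of the second-order term differs from that of the background by $-2i\mathsf m$. The remaining statements follow from $\det S=1$, $S=S^*$ and $S_-=J_\phi^{-1}S_+J_\phi$.

(ii) If $[z]>0>[z']$, then $|\det(z,z')|^2\ge-[z][z']$. Apply this to $a=\det(\Psi_1^L,\Psi_2^R)$ at $(\ell,0)$, and use \eqref{mono} and \eqref{low}. This gives the lower bound, and hence $|a'(\kappa)|\ge c$. The separation follows because $|a''|\le C\dd^{-5/2}$ on the bands. On the Riemann surface of $w$, the function $wa$ is holomorphic and bounded in a fixed annulus around the cycle over $\Gamma_j$, and $|wa|\ge|w|$ on $\Sigma$. The theorems of Montel and Hurwitz then bound $|\K|$ uniformly.

(iii) The even extension of $\log|ae^{-2i\ell f}/B_\K|$ is harmonic in $\Omega$. It is bounded below at infinity by (ii), has at most logarithmic singularities at $E$, and equals $\log|a|\ge0$ on $\Sigma$. So it dominates the integral of its boundary values. The last inequality follows from (i) and \eqref{Bl}; near $\K$, use the maximum principle on a circle of radius $\asymp\dd$ on which $|B_\K|\ge c$.
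\end{proof}

Put $m^{L,R}=\Psi^{L,R}e^{i\theta\sigma_3}$. Both matrices have the jump $J_\alpha$. Since $y$-transfer matrices are entire in $\lambda$, the matrix $m^L$ is holomorphic at $0$, with
\begin{equation}\label{m0}
m^L=I+\lambda\big(Q-i(X-f_1y-g_1t)\sigma_3\big)+\Oh(\lambda^2).
\end{equation}
Since $t$-transfer matrices are entire in $1/\lambda$, the matrix $m^R$ is holomorphic at $\infty$ for $y\ge\ell$. In $\C^+$ define
\begin{equation}\label{uv}
u=m^L_1,\quad v=m^R_2,\quad m=(u/a,\ v);\qquad v=be^{-2i\theta}u+am_2^L,\quad \frac ua=m_1^R-\frac{b^*}ae^{2i\theta}v .
\end{equation}
The last two identities restate \eqref{S}. By \eqref{mono}, $[u]>0>[v]$ for all $y$ and $t\ge0$. Therefore
\begin{equation}\label{pos}
\Re\nn[m]=\Re\frac{u_1v_2+u_2v_1}{u_1v_2-u_2v_1}>0\ \text{ in }\C^+,\qquad \Re\nn[m]=\frac{|u|^2+|v|^2}{2|a|^2}\ \text{ on }\Sigma .
\end{equation}

\begin{lemma}\label{crude}
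Let $y\ge\ell$ and $\mathsf T=2+y+t$. If $\lambda\in\overline{\C^+}$ and $\dist(\lambda,E\cup\{0\})\ge\mathsf T^{-2}$, then $|u|+|v|\le\mathsf T^Ce^{C|\lambda|}$.
\end{lemma}

\begin{proof}
We have $X(y,t)-x_*(t)\le C\mathsf T$. So the $y$-equation gives $|u_2/u_1|\le\frac12$, and hence $|\nn[m]|\le3$, at $\lambda=ic/\mathsf T$. By Harnack's inequality, $\int_\Sigma\Re\nn[m]\,(1+s^2)^{-1}ds\le\pi\Re\nn[m](i)\le C\mathsf T$.

Put $Z=e^{iC_0f}B_\K\,(u,v)/a$. By \eqref{real}, the even extension of $|Z|^{1/2}$ is subharmonic in $\Omega$, and it is $\Oh(\dd^{-1/8})$ at $E$. It is bounded near $0$, because $|\partial_t\log\Psi^R_{22}-\frac i{4\lambda}|\le\frac12|U|$. By Lemma \ref{scat} and the Phragm\'en--Lindel\"of theorem, $|b^*/a|\le Ce^{C\Im\lambda}$ for large $\lambda$. So \eqref{uv} shows that $Z$ is bounded near $\infty$ for a suitable $C_0=C_0(\Gamma,L)$. Hence
\[
|Z(\lambda)|^{1/2}\le\int_\Sigma(2\Re\nn[m])^{1/4}\,\omega(\lambda,ds),\qquad \omega(\lambda,ds)\le C\,\frac{1+|\lambda|^2}{\Im\lambda}\,\frac{ds}{\dd(s)^{1/2}(1+s^2)} .
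\]
H\"older's inequality and Lemma \ref{scat}(iii) give the claim with an extra factor $\min\{1,\Im\lambda\}^{-C}$.

To remove this factor, apply the sub-mean inequality for logarithms on discs of radius $\mathsf T^{-6}$ centered on $\R$. On a band, apply it to the even extensions of $|u|$ and $|v|$. On $\Sigma$, apply it to the even function $|m^L|$. In that case $|\Im\theta|\le C$ on the disc, so \eqref{uv} bounds $m^L$ in terms of $(u,v)$ and conversely.
\end{proof}

We now define the asymptotic profile. For $\xi>0$ let $\Sigma_\xi=\Sigma\cap(\lambda_-,\lambda_+)$. Let $D$ be the holomorphic function in $\C^+$ with $\log|D|=\int_{\Sigma_\xi}\log|a|\,d\omega$ and $D(0)=1$, extended to $\C^-$ by $DD^*=1$. Then $D_+D_-=e^{i\delta_j}$ is constant on $\Gamma_j$. Explicitly,
\begin{equation}\label{D}
\log D(\lambda)=\frac{\lambda w(\lambda)}{2\pi i}\bigg[\int_{\Sigma_\xi}\frac{\log|a(s)|^2\,ds}{s\,w(s)(s-\lambda)}+\sum_{j=0}^n\int_{\Gamma_j}\frac{i\delta_j\,ds}{s\,w_+(s)(s-\lambda)}\bigg],
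\end{equation}
where the real numbers $\delta_j$ are fixed by boundedness at $\infty$. Lemma \ref{scat}(iii) bounds $|D|$, and it shows that $D'(0)\in i\R$ satisfies $|D'(0)|\le C$.

The matrix $mD^{\sigma_3}$, extended by symmetry, satisfies (2) and (3) of RH Problem \ref{RP} with
\begin{equation}\label{data}
\beta=\phi-\delta-yC^f-tC^g,\qquad \gamma_\kappa=\frac{D(\kappa)^2}{a'(\kappa)b(\kappa)}\,e^{2i\theta(\kappa)} .
\end{equation}
These data have the required sign, by \eqref{real} and \eqref{pos}. Since $bb^*=-1$ at $\kappa$, the prefactor in $\gamma_\kappa$ and its reciprocal are at most $C\dd(\kappa)^{-C}$. With $P$ the corresponding solution, set
\begin{equation}\label{model}
U_\xi=P_{12}'(0),\qquad X_\xi=f_1y+g_1t+iP'_{11}(0)-iD'(0),\qquad q_\xi(X_\xi,t)=U_\xi .
\end{equation}
By \eqref{Imth}, the soliton attached to $\kappa$ moves along $y/t=\Xi(\kappa)$. The next three sections prove the following estimate.

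\begin{proposition}\label{main}
Given $C_1$, there are $C$ and $t_0$, depending only on $\Gamma$, $L$ and $C_1$, with the following property. If $t\ge t_0$, $y\ge-\ell$, $\xi>0$ and $|y-\xi t|\le C_1$, then for some $y'$ with $|y'-y|\le C$,
\[
|X(y,t)-X_\xi(y',t)|+|U(y,t)-U_\xi(y',t)|\le C\,\mathcal E(\xi,t).
\]
\end{proposition}

\section{Asymptotic analysis in the central region I}\label{s5}

\subsection{Opening of the lenses}

Let $N=\log t$, and let $K$ be a large constant. We call a quantity \emph{negligible} if it is $\Oh(e^{(C-cK)N})$ with $C,c$ independent of $K$. Define $\eta$ by
\[
\eta^2\big(\eta+\sqrt{d_\xi}\big)=KN/t,
\]
so that $N\eta=\Oh(\mathcal E)$. Since $|\K|\le C$, we can choose $\epsilon\asymp\eta(\eta+\sqrt{d_\xi})$ so that no eigenvalue has $|\Xi(\kappa)-\xi|\in[\epsilon/2,4\epsilon]$. Then $t\epsilon\eta\asymp KN$ and $|y/t-\xi|\le\epsilon/2$.

Let $\K_{in}$ and $\K_{out}$ consist of the eigenvalues with $\Xi>\xi+4\epsilon$ and $\Xi<\xi-4\epsilon$, respectively. Define $\K_0$, $B$ and $\tilde P$ as in Lemma \ref{drop}. Take a smooth monotone $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_{1}=\chi((\Xi-\xi)/\epsilon)$, $\chi_2=\chi((\xi-\Xi)/\epsilon)$. In $\C^+$ set
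\begin{equation}\label{M}
M=m\begin{pmatrix}1&-\chi_1abe^{-2i\theta}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\chi_2b^*e^{2i\theta}/a&1\end{pmatrix}(DB)^{\sigma_3},
\end{equation}
and extend by $M=M^*$.

By \eqref{uv}, $M=m^L(DB/a)^{\sigma_3}$ where $\chi_1=1$, and $M=m^R(DB)^{\sigma_3}$ where $\chi_2=1$. The scalar factors have modulus one on the corresponding parts of $\Sigma$. So $M$ is holomorphic across those parts, and at $0$ and $\infty$. On the bands it has the same jump and residue conditions as $\tilde P$. From \eqref{m0} and \eqref{model},
\begin{equation}\label{F}
M(0)=I,\qquad F_\xi=M'(0)-(PB^{\sigma_3})'(0).
\end{equation}

Let $\dist_*$ be the distance in the metric $\dd^{-1/2}|d\lambda|$. On bounded parts of $\overline{\C^+}$ we have $\Im f\asymp\dist_*(\lambda,\Sigma)$. Define the \emph{holes}
\[
\Ho=\{\dist_*(\lambda,\mathcal C)\le C\eta\},\qquad \mathcal C=E\cup(\{\lambda_\pm\}\cap\Sigma).
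\]
We shall enlarge this constant $C$ finitely many times, keeping $\partial\Ho$ at distance at least $t^{-2}$ from $\K$.

The holes contain every $\lambda\in\overline{\C^+}$ with $|\Xi-\xi|\le2\epsilon$ and $\Im f\le\eta$. Indeed, there is $s\in\overline\Sigma$ with $|\lambda-s|\le C\eta(\eta+\dd(s)^{1/2})$. By Lemma \ref{Xi}, for one choice of sign,
\[
|s-\lambda_\pm|\le C\epsilon+C|\lambda-s|,\qquad d_\xi\le C\big(\dd(s)+|s-\lambda_\pm|\big).
\]
These inequalities give $|s-\lambda_\pm|\le C\eta(\eta+\dd(s)^{1/2})$, that is, $\dist_*(s,\lambda_\pm)\le C\eta$. If $\lambda_\pm\in\Gamma$, an endpoint lies between $s$ and $\lambda_\pm$. This proves the claim.

Consequently $M$ has no jump on $\Sigma\setminus\Ho$, and \eqref{Imth} gives
\begin{equation}\label{H1}
|\Im\theta|\ge cKN\qquad\text{on }\{\epsilon\le|\Xi-\xi|\le2\epsilon\}\setminus\Ho .
\end{equation}
By Lemmas \ref{convex}, \ref{scat} and \ref{crude},
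\begin{equation}\label{H0}
|u|,\ |v|,\ |a|^{\pm1},\ |b|,\ |b^*|,\ |D|^{\pm1},\ |B_\K|^{-1},\ |\tilde P|\ \le\ e^{CN}
\end{equation}
on $\overline{\C^+}\setminus\Ho$, for $c\le|\lambda|\le CN$ and $\dist(\lambda,\K)\ge t^{-3}$.

The matrix $R=M\tilde P^{-1}$ is continuous outside $\Ho$. By \eqref{H1} and \eqref{H0}, $\bar\partial R$ is negligible there. Put
\begin{equation}\label{corr}
\hat R=R-\frac1\pi\int_{\C\setminus\Ho}\frac{\bar\partial R(s)}{\lambda-s}\,dA(s),\qquad \hat M=\hat R\tilde P .
\end{equation}
Then $\hat R=\hat R^*$ is holomorphic in $\overline\C\setminus\Ho$, and $\hat R-R$ is negligible.

\subsection{Positivity after the lenses are opened}

Call $\lambda$ \emph{good} if $|\Im\theta(\lambda)|\ge cKN$, or if $\lambda$ lies on the vertical axis of a rectangle $[s-\rho,s+\rho]\times[0,\rho]$ with base in $\Sigma$ on which
\begin{equation}\label{H2}
|\Im\theta(\lambda')|\ge cKN\,\Im\lambda'/\rho .
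\end{equation}
Let $G$ be any of the three matrices $(1-|\varsigma|^2)^{-1/2}\psm{1&\varsigma\\\bar\varsigma&1}$, $\varsigma\in\{0,\frac12,\frac i2\}$. They preserve $[\,\cdot\,]$, so $\Re\nn[Gm]>0$ in $\C^+$.

\begin{lemma}\label{gauss}
Let $\lambda$ be good, and let \eqref{H0} hold at $\lambda$, respectively on its rectangle. If $K$ is large, then $\Re\nn[GM](\lambda)\ge-\frac14$.
\end{lemma}

\begin{proof}
Suppose $\chi_1(\lambda)>0$. Then $\nn[GM]$ is a convex combination of $\nn=\nn[Gm]$ and $\nn^L=\nn[Gm^L]$. By \eqref{uv},
\[
\nn-\nn^L=2\frac ba\,e^{-2i\theta}(Gu)_1(Gu)_2=\Oh\big(e^{CN-2|\Im\theta|}\big).
\]
This settles the first kind of good point.

For the second kind, fix $z$ with $\Re z\ge\frac14$ and put $h=(\nn-\nn^L)/(\nn+z)$. On $\Sigma$ we have $|\nn-\nn^L|\le|Gu|^2=\nn^L$. So $|h|\le|1-h|$ there, which means $\Re h\le\frac12$. In the variable $k=(\lambda-s)/\rho$ we have $|h|\le e^{A-4A\Im k}$ on the rectangle, with $A=CN\ge1$, once $K$ is large.

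Consider $he^{-2Ak^2}$. Its real part is at most $\frac12$ on the base, and its modulus is at most $e^{-A}<\frac12$ on the other three sides. So its real part is at most $\frac12$ inside. On the axis $e^{-2Ak^2}\ge1$, and hence $h(\lambda)\ne1$. Thus $\nn^L(\lambda)\neq-z$ for every such $z$, as required.

If $\chi_2(\lambda)>0$, use $m^R$, $v$ and $b^*e^{2i\theta}/a$ in the same way. If both cutoffs vanish, then $\nn[GM]=\nn[Gm]$.
\end{proof}

Every point outside $\Ho$ with $c\le|\lambda|\le C$ and $\chi_1+\chi_2>0$ is good. If $\Im f\ge c\eta$, this follows from \eqref{Imth}. Otherwise take $\rho$ to be a small multiple of $\eta\,\dd(s)^{1/2}$. After enlarging $\Ho$, we have $|\Xi-\xi|>2\epsilon$ on the rectangle, and \eqref{H2} follows.

Near $0$ and $\infty$, and in the half-discs of radius $t^{-3}$ about $\K_{in}\cup\K_{out}$, the function $\nn[GM]$ is holomorphic. There we use the minimum principle and \eqref{real}. By symmetry we obtain
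\begin{equation}\label{P1}
\Re\nn[GM]\ge-\tfrac14\qquad\text{in }\overline\C\setminus(\Gamma\cup\Ho).
\end{equation}

\subsection{The contribution of the holes}

\begin{lemma}\label{harnack}
Let $V'$ be a compact subset of a domain $V$. Let $h$ be holomorphic with $\Re h>0$ in $V$ minus at most two discs of small radius $\eta$. Then the values of $h$ at the points of $V'$ at distance at least $C\eta$ from the discs form a set of hyperbolic diameter at most $C$ in the right half-plane, where $C=C(V,V')$.
\end{lemma}

\begin{proof}
Fix such a point $z_1$ and put $T=(h-h(z_1))/(h+\overline{h(z_1)})$, so that $|T|<1$. Among three fixed nested domains between $V'$ and $V$, one has its boundary at distance at least $c$ from the discs. In that domain Cauchy's formula gives $T=T_0+\Oh(\eta/\dist)$, where $\dist$ is the distance to the discs and $T_0$ is holomorphic across them. Thus $|T_0|\le1+\Oh(\eta)$ and $|T_0(z_1)|\le\frac12$. The Schwarz--Pick lemma gives $|T_0|\le1-2c$ on $V'$. Hence $|T|\le1-c$ at the points in question.
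\end{proof}

Correct $\nn[M]+1$ as in \eqref{corr}. By \eqref{P1}, the result $h$ is holomorphic with positive real part in $\overline\C\setminus(\Gamma\cup\Ho)$, and $h(0)-2$ is negligible. Lemma \ref{harnack} bounds $h$ on $\Sigma\setminus\Ho$ away from $E$.

Near $p\in E$ use the variable $k=\sqrt{\pm(\lambda-p)}$. The slit neighborhood becomes a right half-disc, $\Sigma$ becomes the positive axis, and the holes have radius $\Oh(\eta)$ and centers at $0$ and possibly at some $k_0>0$. On a half-annulus free of holes, comparison with harmonic measure gives $\Re h(k)\le C(k'/k)\Re h(k')$ for $k<k'$ on the axis, a factor $2$ away from the two arcs. If $k_0\gg\eta$, we cross the scale $|k|\asymp k_0$ by Lemma \ref{harnack} after rescaling. Otherwise the two holes merge. Thus $\Re h\le C/k$ on the axis outside the enlarged holes. Since $\nn[M]=\frac12|M|^2$ on $\Sigma$,
\begin{equation}\label{onS}
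|\hat M|\le C\dd^{-1/4}\qquad\text{on }\Sigma\setminus\Ho .
\end{equation}

The even extension of $\log|B_{\K_0}\hat M|$ is subharmonic in $\Omega\setminus\Ho$, because $J_{\tilde\beta}$ is unitary. It is at most $CN$ on $\partial\Ho$. In the local coordinates above, the holes are half-discs of radius $\Oh(\eta)$ centered on $\partial\Omega$. So their harmonic measure is at most $C\eta/\dist_*(\lambda,\mathcal C)$. Also $\int\log\dd\,d\omega=\log\dd(\lambda)+\Oh(1)$. Hence \eqref{onS} yields
\[
|B_{\K_0}\hat M|\le C\dd^{-1/4}\exp\frac{CN\eta}{\dist_*(\lambda,\mathcal C)}\qquad\text{in }\C^+\setminus\Ho .
\]

Surround $\Ho$ by a symmetric contour whose length and distance from $\mathcal C$, in our metric, are $\asymp N\eta$. Since $|\K|\le C$, \eqref{Bl} allows us to arrange $|B_\K|\ge c$ on its upper half. Then $|\hat R|\le C\dd^{-1/2}$ on the contour, and Cauchy's formula gives
\[
|\hat R'(0)|\le C\oint\dd^{-1/2}|d\lambda|\le CN\eta .
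\]
Finally, $R'(0)=M'(0)-\tilde P'(0)$, and Lemma \ref{drop} applies with negligible $\tau$ by \eqref{Imth} and \eqref{data}. So \eqref{F} gives $F_\xi=\Oh(N\eta)$. This proves Proposition \ref{main} in region I, with $y'=y$.

\section{Asymptotic analysis in the light-cone region II}\label{s6}

Here $\lambda_\pm$ are large, and $\log|a(\lambda_\pm)|$ is only known to be $\Oh(|\lambda_\pm|)$. We absorb the resulting diagonal error into a shift of $y$.

Put $z=1/\lambda$, and fix $r$ with $\Gamma\subset\{|z|>4r\}$. If $\xi_{\min}$ is small, all eigenvalues belong to $\K_{in}$, so $\tilde P=P_{\tilde\beta}$. Assume for now that $y\ge\ell$. Let $K'$ be large compared with $K$ and $C_1$. In both cases below, $N=\log t+1/z_0$.

\subsection{Opening of the lenses}

\emph{Case $\xi t\ge K'$.} Put $z_0=\sqrt\xi$, $\eta=(KNz_0/t)^{1/2}$ and $\epsilon=\eta z_0$. Then $(\eta/z_0)^2\le2K/\sqrt{K'}$ is small, and $|y/t-\xi|\le\epsilon/2$. Define $M$ by \eqref{M}, and let $\Ho$ consist of the two discs $|z-1/\lambda_\pm|\le C\eta$.

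By Lemma \ref{Xi}, $\sqrt\Xi$ is Lipschitz in $z$, with slope $\asymp1$ on each real half-axis. So $|\Im z|\ge\eta$ on $\{|\Xi-\xi|\le2\epsilon\}\setminus\Ho$. There $\Im f\ge c\eta/z_0^2$, which gives \eqref{H1}. For real $s$ outside $\Ho$ and away from $\Gamma$, with $c\le|s|\le C/z_0$, take $\rho=c\min\{|s|,|s-\lambda_\pm|\}$. Then
\[
t\rho\,|\Xi(s)-\xi|\ge c\,t\eta^2/z_0=cKN .
\]
This gives \eqref{H2}. It also gives $|\Im\theta|\ge cKN$ at the remaining points away from $\Gamma$ with $c\le|\lambda|\le C/z_0$ and $\chi_1+\chi_2>0$.

\emph{Case $\xi t<K'$.} Put $z_0=\eta=K''t^{-1/2}$, where $K''$ is large compared with $K'$. Let $\Ho=\{|z|\le\eta\}$, which contains $\lambda_\pm$, and take $\chi_1=1$, $\chi_2=0$ outside $\Ho$. Away from $\Gamma$ we have $-\Im\theta\asymp t\Im\lambda/|\lambda|^2$ and $t/|\lambda|\ge t\eta\ge KN$. So all such points are good, with $\rho=c|s|$.

In both cases \eqref{H0} holds for $c\le|\lambda|\le C/z_0$ away from $\Gamma$. Hence \eqref{corr} and \eqref{P1} hold outside $\Ho$ and a fixed neighborhood of $\Gamma$. Apply Lemma \ref{harnack} to the corrected functions $\nn[GM]+1$ for the three matrices $G$, noting that
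\[
(1-|\varsigma|^2)\,\nn[GM]=(1+|\varsigma|^2)\,\nn[M]+2\bar\varsigma M_{11}M_{12}+2\varsigma M_{21}M_{22},\qquad \nn[M]=2M_{11}M_{22}-1 .
\]
After enlarging the holes by a fixed factor, we obtain
\begin{equation}\label{prod}
|\hat M_{i1}\hat M_{j2}|\le C\quad(i,j=1,2),\qquad \Re(\hat M_{11}\hat M_{22})\ge\tfrac14\qquad\text{on }\{|z|\le2r\}\setminus\Ho .
\end{equation}
Note that $\Ho\subset\{|z|\le Cz_0\}$ and $N\eta\le C$.

\subsection{The shift of the label}

Since $\hat M_{22}=\hat M_{11}^*$, these two functions have the same winding number around each hole. By \eqref{prod} it is zero. So $\psi=\frac12\log(\hat M_{11}/\hat M_{22})$ is single-valued, and we may take $\psi^*=-\psi$. By \eqref{prod}, $\hat Me^{-\psi\sigma_3}$ is bounded. By \eqref{H0}, $|\Re\psi|\le CN$ near the holes and on $|z|=r$. Double the holes once more. Then $\psi$ oscillates by $\Oh(N)$ on each component of $\partial\Ho$.

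Let $h$ be the sum of the Laurent principal parts of $\psi$ at the holes, in the variable $z$. Expanding the Cauchy integrals gives
\[
h=i\tau\lambda+h_2,\qquad \tau\in\R,\qquad |\tau|\le CN\eta\le C,\qquad |h_2|\le CN\eta z_0\ \text{ on }|z|=r .
\]
The function $\psi-h$ is holomorphic in $|z|\le r$. Its real part is $\Oh(N)$ and vanishes on $\R$, so it is $\Oh(N\eta)=\Oh(1)$ on $\partial\Ho$. Therefore $\hat Me^{-h\sigma_3}$ is bounded on $\partial\Ho$.

Put $\beta'=\tilde\beta+\tau C^f$, which is the value of $\tilde\beta$ at $y'=y-\tau$. Define
\[
Z=\begin{cases}\hat Me^{-i\tau f\sigma_3}P_{\beta'}^{-1},&|z|>r,\\[2pt] \hat Me^{-(i\tau f+h_2)\sigma_3}P_{\beta'}^{-1},&|z|<r,\ \lambda\notin\Ho .\end{cases}
\]
This matrix is holomorphic across $\Gamma$. Since $i\tau f+h_2=h+i\tau(f-\lambda)$, it is bounded on $\partial\Ho$, and it is regular at $\lambda=\infty$ if that point is outside $\Ho$. Its jump on $|z|=r$ is $I+\Oh(N\eta z_0)$.

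In Cauchy's formula in the variable $z$, the holes contribute $\Oh(\eta/|z|)$ for $|z|\ge r$. The $L^2$ bound for the Cauchy operator on $|z|=r$ then shows that $Z$ is bounded in $L^2$ there. Hence
\[
|\partial_\lambda Z(0)|\le C(\eta+N\eta z_0)\le C\,\mathcal E(\xi,t).
\]
Thus $M'(0)=P'_{\beta'}(0)+i\tau f_1\sigma_3+\Oh(\mathcal E)$. In \eqref{m0}, the middle term replaces $f_1y$ by $f_1y'$. Lemma \ref{drop} at $(y',t)$, used with $t^{-1/2}$ in place of $\eta$, now gives Proposition \ref{main}.

It remains to treat $-\ell\le y<\ell$. The result for $y=\ell$ gives $X(\ell,t)-x_*(t)\le C$. So the transfer matrix from $\ell$ to $y$ at time $t$ is $\Oh(e^{C|\lambda|})$, and Lemma \ref{crude} extends to these $y$. The second case above uses nothing else about $y\ge\ell$, so it applies with larger constants.

\section{Asymptotic analysis in the far-field region III}\label{s7}

In this section $t>0$ is arbitrary and $y\ge\ell$. Put $\lambda_0=\xi^{-1/2}$, $\Lambda=t\sqrt\xi$ and $\varphi=\arg\lambda$. In \eqref{M} take $B=1$, and let $\chi_1,\chi_2$ be the indicator functions of
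\[
\{\Xi>\xi(1+\tfrac12\sin\varphi)\},\qquad \{\Xi<\xi(1-\tfrac12\sin\varphi)\}.
\]
For large $\xi_{\max}$ their boundaries in $\C^+$ are arcs $\mathcal L_1,\mathcal L_2$ from $\lambda_-$ to $\lambda_+$. They lie in $|\lambda|\asymp\lambda_0$ and are uniformly Lipschitz after rescaling.

The matrix $R=MP_\beta^{-1}$ is holomorphic on $\overline\C$ off these arcs and their reflections. By Lemma \ref{scat}(i) and \eqref{Imth}, its jump is $I+\Oh(\lambda_0^2e^{-c\Lambda\sin^2\varphi})$. Small-norm theory \cite{DZ} gives
\begin{equation}\label{far}
|R'(0)|\le C\lambda_0(1+\Lambda)^{-1/2}\le Ct^{-1/2}\xi^{-3/4}.
\end{equation}
Lemma \ref{drop} with $\K_{out}=\K$ and $\eta=y^{-3/4}$ completes the proof of Proposition \ref{main}. The first inequality in \eqref{far} also bounds $U$ for $y\ge\max\{\ell,\xi_{\max}t\}$. So $q$ is bounded on strips.

To prove \eqref{tail}, fix $t$ and let $y=\xi t\to\infty$. By \eqref{D}, $\delta=\Oh(\lambda_0^4)$ and $D'(0)=\Oh(\lambda_0^3)$. On the arcs, $\log D=\Oh(\lambda_0^4\log(2/\sin\varphi))$ and $P_\beta=I+\Oh(\lambda_0)$. The first Neumann term therefore gives $X-X^{(AG)}=\Oh(1/y)$ and
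\[
U-U^{(AG)}=-\frac1{2\pi i}\oint\frac{b(s)}{s^2}e^{-2i\theta(s)}ds+\Oh(1/y)=-\frac{\mathsf m}\pi\oint e^{-2i\theta(s)}ds+\Oh(1/y).
\]
The loop consists of $\mathcal L_1$ and the reflection of $\mathcal L_2$, oriented counterclockwise. On it, with $x=X(y,t)$,
\[
2\theta=2xs+\frac t{2s}+\frac{f''(0)\,t}{4f_1}+\Oh(\lambda_0+|\sin\varphi|).
\]
The remainder contributes $\Oh(\lambda_0^2+\lambda_0/\Lambda)=\Oh(1/y)$. Since $\oint e^{-i(2xs+t/(2s))}ds=\pi\sqrt{t/x}\,J_1(2\sqrt{xt})$, formula \eqref{tail} follows. This proves Theorem \ref{T1}.

\section{The asymptotic behavior of the solution}\label{s8}

\begin{proof}[Proof of Theorem \ref{T2}]
The statement for $x\le x_*(t)$ is part of the construction in Section \ref{s3}. Let $x=X(y,t)$ with $y\ge-\ell$. Apply Proposition \ref{main} with $\xi=\max\{y,1\}/t$. Since $P'(0)$ and $D'(0)$ are bounded, it gives $x=f_1y+g_1t+\Oh(1)$. So the value of $\xi$ in the theorem satisfies $|y-\xi t|\le C$. Apply the proposition again with this value. As $q_\xi$ is $1$-Lipschitz in $x$,
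\[
|q(x,t)-q_\xi(x,t)|\le|U(y,t)-U_\xi(y',t)|+|X(y,t)-X_\xi(y',t)|\le C\,\mathcal E(\xi,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here the datum is fixed, and we follow the classical scheme of \cite{DZ}. It suffices to work with $y/t$ near a fixed $\xi_*>0$. Let $\K_0$, $\K_{in}$, $\K_{out}$ be the eigenvalues with $\Xi=\xi_*$, $\Xi>\xi_*$, $\Xi<\xi_*$.

In \eqref{M} let $\chi_1,\chi_2$ be the indicator functions of lenses in $\{\Xi>\xi\}$ and $\{\Xi<\xi\}$ along the real axis, containing neighborhoods of $0$ and $\infty$. A lens ends at $\lambda_\pm$ if it approaches this point along $\Sigma$. Otherwise it ends in the band, at a small fixed distance from $\lambda_\pm$. Such lenses exist by Lemma \ref{Xi}.

At an endpoint adjacent to $\Sigma_\xi$, the function $\log|D/a|$ vanishes on $\Sigma$ and grows at most logarithmically. By reflection, $D/a$ is holomorphic in $k=f-f(p)$, with modulus one at $k=0$. The same holds for $D$ at the other endpoints. Hence $M=\Oh(\dd^{-1/4})$.

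Thus $R=M\tilde P^{-1}$ jumps only on the lens boundaries, and these jumps are exponentially close to $I$ away from $\{\lambda_\pm\}\cap\overline\Sigma$. By \eqref{cc}, $\tilde P-PB^{\sigma_3}$ is exponentially small away from $\K\cup E$. Suppose that near each such point $s$ we have a parametrix equal to $\tilde P(I+\tilde A/\zeta+\cdots)$ on a fixed circle. Then small-norm theory and \eqref{F} show that $s$ contributes
\begin{equation}\label{contrib}
-s^{-2}\Res_{\lambda=s}\big(PAP^{-1}/\zeta\big),\qquad A=B(s)^{\sigma_3}\tilde AB(s)^{-\sigma_3},
\end{equation}
to $F_\xi$ at leading order. In both cases below this conjugation cancels the factors $B$ in $\tilde A$.

i) \emph{A point $\lambda_\pm\in\Sigma$.} Put $\nu_\pm=\frac1\pi\log|a(\lambda_\pm)|$. By \eqref{D}, $D\sim D_\pm^0\,(\pm(\lambda-\lambda_\pm))^{\mp i\nu_\pm}$ with $|D^0_\pm|=1$. Define $\zeta$ by $\theta-\theta(\lambda_\pm)=\pm\zeta^2/4$, $\zeta'(\lambda_\pm)>0$, and set
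\[
r_\pm=-\frac{\overline{b(\lambda_\pm)}}{a(\lambda_\pm)}\,(D_\pm^0)^2\,|2\theta''(\lambda_\pm)|^{\pm i\nu_\pm}e^{2i\theta(\lambda_\pm)} .
\]
Up to conjugation by $B(\lambda_\pm)^{\sigma_3}$, freezing the coefficients in \eqref{M} gives the jumps of $M^{pc}(\zeta;r_+)$ at $\lambda_+$ and of $\overline{M^{pc}(-\bar\zeta;\bar r_-)}$ at $\lambda_-$ (Appendix \ref{app}). Hence
\begin{equation}\label{Apm}
A_\pm=i\sqrt{\nu_\pm}\begin{pmatrix}0&-e^{-i\varphi_\pm}\\e^{i\varphi_\pm}&0\end{pmatrix},\qquad \varphi_\pm=\arg r_\pm\pm\Big(\arg\mathbf\Gamma(-i\nu_\pm)-\frac\pi4\Big),
\end{equation}
where $\mathbf\Gamma$ is Euler's function and $A_\pm=0$ if $\nu_\pm=0$. Freezing changes the jumps by $\Oh(t^{-1/2}\log t)$ in $L^\infty$ and $\Oh(t^{-1}\log t)$ in $L^1$. This proves the first part.

ii) \emph{A point $\lambda_\pm=p\in E\cap\Gamma_j$.} Put
\[
\varepsilon=\operatorname{sgn}\mu_p,\qquad \sigma_p=(t|\mu_p|/4)^{1/3},\qquad \zeta=\sigma_pk,\qquad s_p=-\varepsilon(y-\xi_pt)/\sigma_p .
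\]
Then $\theta-\theta(p)=-\varepsilon(\frac43\zeta^3+s_p\zeta)+\Oh(tk^5)$. Only the lens on the side of $\Sigma$ reaches $p$. It is the first lens if $\varepsilon=1$ and the second if $\varepsilon=-1$. Let it leave the real $k$-axis at angle $\pi/6$. Define
\[
\rho_p=e^{-i\phi_j}(b/a)(p)\quad(\varepsilon=1),\qquad \rho_p=-e^{i\phi_j}(b^*/a)(p)\quad(\varepsilon=-1).
\]
By Lemma \ref{scat}(i), these quotients are holomorphic in $k$ and $\rho_p\in[-1,1]$. Moreover $|\rho_p|=1$ exactly when $a$ is unbounded at $p$, which is the nonresonant case.

After conjugation by $e^{i\tilde\beta_j\sigma_3/2}$ the band jump becomes $i\sigma_1$. The lens jump in $\C^+$ becomes triangular, with entry $(\rho_p+\Oh(k))e^{-2i\varepsilon(\theta-\theta(p))}$, which is real for imaginary $k$. Extend these jumps to four rays in a fixed $k$-disc by the symmetry $k\mapsto-k$ combined with conjugation by $\sigma_1$. In the variable $\zeta$ they differ by $\Oh(t^{-1/3})$ in $L^1\cap L^\infty$ from those of $\Pi(\zeta;s_p,\rho_p)$ if $\varepsilon=1$, and of $\sigma_1\Pi\sigma_1$ if $\varepsilon=-1$.

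So the problem with the exact jumps has a unique solution $\Pi^{ex}$, and $\Pi^{ex}(-\zeta)=\sigma_1\Pi^{ex}(\zeta)\sigma_1$. Since $k_-=-k_+$ on the band, the matrix $\tilde Pe^{i\tilde\beta_j\sigma_3/2}\Pi^{ex}e^{-i\tilde\beta_j\sigma_3/2}$ has exactly the jumps of $M$ near $p$. Their quotient is single-valued and $\Oh(\dd^{-1/2})$, hence holomorphic at $p$. This gives \eqref{contrib}, with error $\Oh(t^{-2/3})$ and
\begin{equation}\label{Ap}
A_p=\frac{i\varepsilon}2\begin{pmatrix}\int_{s_p}^\infty\mathsf u^2&\mathsf u(s_p)e^{i\beta_j}\\[2pt]-\mathsf u(s_p)e^{-i\beta_j}&-\int_{s_p}^\infty\mathsf u^2\end{pmatrix},\qquad \mathsf u''=s\mathsf u+2\mathsf u^3,\quad \mathsf u\sim\rho_p\operatorname{Ai}(s)\ \ (s\to+\infty).
\end{equation}
If the other point $\lambda_\mp$ lies in $\Sigma$, use the parametrix of i) for the phase $t(\xi f+g)$. The extra phase $(y-\xi t)(f-f(\lambda_\mp))$ is $\Oh(t^{-1/6}|\zeta|)$, so this point contributes $\Oh(t^{-1/2})$. This proves the second part.
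\end{proof}

\appendix
\section{The parabolic cylinder and Painlev\'e II parametrices}\label{app}

Both matrices below are invariant under $*$, tend to $I$ at infinity, and are holomorphic off four rays. In $\C^+$, the boundary value from the sector containing $i\R^+$ equals the boundary value from the adjacent sector multiplied on the right by the stated matrix.

For $|r|<1$ and $\nu=-\frac1{2\pi}\log(1-|r|^2)$, the matrix $M^{pc}(\zeta;r)$ has the jumps
\[
\psm{1&0\\r\zeta^{-2i\nu}e^{i\zeta^2/2}&1}\ \text{ on }\arg\zeta=\tfrac\pi4,\qquad \psm{1&-\frac{\bar r}{1-|r|^2}\zeta^{2i\nu}e^{-i\zeta^2/2}\\0&1}\ \text{ on }\arg\zeta=\tfrac{3\pi}4 .
\]
By \cite{DZ} it exists and is bounded, and
\[
M^{pc}=I+\frac{i\sqrt\nu}\zeta\psm{0&-e^{-i\varphi}\\e^{i\varphi}&0}+\Oh(\zeta^{-2}),\qquad \varphi=\arg r+\arg\mathbf\Gamma(-i\nu)-\frac\pi4 .
\]

For $\rho\in[-1,1]$ and $s\in\R$, the matrix $\Pi(\zeta;s,\rho)$ has the jump $\psm{1&\rho e^{2i(4\zeta^3/3+s\zeta)}\\0&1}$ on $\arg\zeta=\frac\pi6,\frac{5\pi}6$. By \cite{DZ2,FIKN} it exists and is bounded, and locally uniformly in $s$,
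\[
\Pi=I+\frac i{2\zeta}\begin{pmatrix}\int_s^\infty\mathsf u^2&\mathsf u\\-\mathsf u&-\int_s^\infty\mathsf u^2\end{pmatrix}+\Oh(\zeta^{-2}).
\]
Here $\mathsf u$ is the real, pole-free solution of $\mathsf u''=s\mathsf u+2\mathsf u^3$ with $\mathsf u\sim\rho\operatorname{Ai}(s)$ at $+\infty$. It is the Ablowitz--Segur solution for $|\rho|<1$ and, up to sign, the Hastings--McLeod solution for $|\rho|=1$. Painlev\'e II was used in a similar way at the branch points of a plane-wave NLS background in \cite{WF}.

\end{document}
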